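\documentclass[10pt,twocolumn,pre,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\stmt}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\medskip}
\begin{document}

\title{Single-State Freezing without Long-Range Order in Random Discrete-Spin Systems: Exact Criterion and Asymptotics for All $q$ and All $d>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Discrete-spin systems with quenched random permutations on their bonds are treated rigorously, for any number of states $q$, on the hierarchical lattices of dimension $d>1$ for which the Migdal-Kadanoff transformation is exact. The flow to a transfer matrix with a single dominant element, found numerically by Atalay and Berker for maximal randomness with $q=3,4$, is proved for all $q\ge3$ and all temperatures $0<T<\infty$, for both signs of the interaction. Maximal randomness is not needed. When the permutations range over a transitive group, with arbitrary nonzero probabilities, this freezing occurs if and only if no nontrivial permutation commutes with the group. For maximal randomness, and for every other interacting, fully gauge-invariant bond distribution with $q\ge3$ and finite variance, the asymptotic flow is determined. At length scale $L$, two independent Gaussian fields grow as $L^{(d-1)/2}$, while the coupling vanishes exponentially in $L$. Thus, the freezing is not long-range order: connected correlations decay exponentially at every temperature and in every dimension. For maximal randomness, the crossover length diverges as $T^{4/(d-1)}$, with an amplitude that is calculated exactly, and the specific heat is continuous at all temperatures.
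\end{abstract}
\maketitle

\section{Introduction: Random-Permutation and Maximally Random Spin Models}

Quenched randomness can enter a Potts model through the choice of the pairs of states that a bond favors. Random cyclic shifts give the Potts gauge glass \cite{NS}, and arbitrary random permutations give the glassy Potts model \cite{MMP}. Atalay and Berker \cite{AB} studied the latter, as the maximally random system, by renormalizing a pool of 500 transfer matrices for $q=3,4$. They found that, for $d>1$ and at any finite temperature, one matrix element eventually dominates all others. They interpreted this as long-range order with degeneracy $q\times q$. In the current study, the flow is proved and its range of validity is greatly extended, but the phase that it describes turns out to have no long-range order.

The systems considered have spins $s_i\in\{1,\dots,q\}$ and Hamiltonian
\begin{equation}
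-\beta{\cal H}=\sum_{\langle ij\rangle}V_{ij}(s_i,s_j),
\end{equation}
where the real $q\times q$ matrices $V_{ij}$ are independent copies of a random matrix $V_0$, whose elements have finite second moments. The transfer matrix has elements $e^{V_0(s,t)}$. The main example is the \emph{permutation bond}
\begin{equation}\label{perm}
V_0(s,t)=J\,\delta_{t,\pi(s)},\qquad 0<|J|=T^{-1}<\infty,
\end{equation}
with $\pi$ a random permutation and $J$ of either sign. The maximally random system has $\pi$ uniformly distributed over the full permutation group $S_q$.

The closest earlier work, besides Ref.~\cite{AB}, is that of Drossel, Bokil, and Moore \cite{Drossel}. For the three-spin glass and the Ising spin glass in a field, they observed numerically that the couplings die out on hierarchical lattices, and they explained why the fields then continue to grow. This is the picture that is proved here for $q$-state systems. Angelini and Biroli \cite{Angelini1,Angelini2} studied Ising and many-state glasses numerically with a modified recursion, in which the fields are moved to the decimated sites, and found ordered phases in high dimensions. That recursion is different from the exact one used in Ref.~\cite{AB} and here. Rigorously, the zero-field Ising spin glass is known to order on diamond hierarchical lattices, in very high dimension \cite{CE} and recently also in $d=3$ \cite{Pei}. We know of no earlier rigorous result on the flow of the maximally random system with $q\ge3$.

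Several ideas in the proofs are borrowed. Playing the fluctuations generated by local disorder against an upper bound on boundary effects goes back to Aizenman and Wehr \cite{AW}. Lower bounds on fluctuations by coupling to a slightly perturbed disorder distribution are due to Chatterjee \cite{Chatterjee} and Bates and Chatterjee \cite{Bates}. Screening a boundary by rare strong fields, with one attempt per length scale, was used for the random-field Ising model \cite{AP}. The difficulty here is that Eq.~(\ref{perm}) has neither a field that can be varied nor monotonicity in the spins. It is overcome by a perturbation of two parallel bonds that raises the mean free energy exponent $V$ of one boundary state and leaves that of another exactly unchanged.

\section{Renormalization-Group Transformation}

Fix integers $b,m\ge2$ and define the dimension by $m=b^{d-1}$. A level-0 \emph{block} is one bond. A level-$n$ \emph{bundle} is $m$ level-$n$ blocks in parallel. A level-$(n+1)$ block is $b$ level-$n$ bundles in series. A level-$n$ block has $(bm)^n$ bonds, oriented from its left end $A$ to its right end $B$. These ends are a distance $L=b^n$ apart, so that $m^{n/2}=L^{(d-1)/2}$.

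Let $V_n(s,t)$ be the logarithm of the partition function of a level-$n$ block with end spins $s,t$. Bond moving and decimation \cite{Migdal,Kadanoff} give, exactly \cite{BO,GK},
\begin{equation}\label{rg}
W_n=\sum_{a=1}^mV_n^{(a)},\qquad V_{n+1}=W_n^{(1)}*\cdots*W_n^{(b)},
\end{equation}
where superscripts label independent copies and
\[
(V*V')(s,t)=\ln\sum_re^{V(s,r)+V'(r,t)}.
\]
This is the transformation of Ref.~\cite{AB}, acting on the full distribution rather than on a finite pool.

Quenched averages and probabilities are denoted by $\E$ and $\Prob$, and $\|F\|_p=(\E|F|^p)^{1/p}$. For a vector or matrix, $\osc$ is the largest element minus the smallest. The positive constants $C,c$ may change from line to line. They can depend on $q,b,m$ and on the bond distribution, hence on temperature, but not on $n$.

\subsection{Fields and couplings}

As in Ref.~\cite{Angelini2}, any matrix is split into its mean element, two fields, and a coupling:
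\begin{equation}
V(s,t)=\bar V+u(s)+v(t)+K(s,t),
\end{equation}
where $u$, $v$, and every row and column of $K$ sum to zero. The strength of the coupling is measured by
\[
\Delta(V)=\max\,[V(s,t)-V(s,t')-V(s',t)+V(s',t')],
\]
maximized over all four states, and by $\tau(V)=\tanh[\Delta(V)/4]$. Clearly $|K(s,t)|\le\Delta(V)$, and $\Delta$ and $\tau$ are subadditive under addition of matrices. By Birkhoff's theorem \cite{Birkhoff}, $\tau(V)$ is the contraction coefficient of the transfer matrix in Hilbert's projective metric. Consequently,
\begin{equation}\label{birk}
\begin{split}
\tau(V*V')&\le\tau(V)\,\tau(V'),\\
\Delta(V*V')&\le\min[\Delta(V),\Delta(V')].
\end{split}
\end{equation}
Furthermore, $(V*V')(s,t)-(V*V')(s',t)$ lies between the extremes over $r$ of $V(s,r)-V(s',r)$, and these extremes differ by at most $\Delta(V)$. Averaging over $t$ and $s'$ shows that
\begin{equation}\label{field}
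\text{the fields $u$ of $V*V'$ and $V$ differ by at most }\Delta(V).
\end{equation}

\subsection{The bonds attached to an end site}

In a block of level $n\ge1$, the end $A$ is attached to $N=m^{n-1}$ level-0 bundles $X_1,\dots,X_N$. We use the same symbol for a bundle and its matrix, and denote by ${\cal R}$ all the remaining bonds. The right end $i_\alpha$ of $X_\alpha$ belongs to exactly one other level-0 bundle, $X'_\alpha$. The $X'_\alpha$ are distinct and are part of ${\cal R}$. Summing last over the spin at $i_\alpha$,
\begin{equation}\label{cavity}
V_n(s,t)=\phi\big(X_\alpha(s,\cdot)+g_\alpha\big),\quad \phi(x)=\ln\sum_re^{x(r)}.
\end{equation}
The vector $g_\alpha$ does not depend on $X_\alpha$. It does depend on $s,t$ and the other bonds, but always
\begin{equation}\label{cavbound}
\osc g_\alpha\le\osc X'_\alpha .
\end{equation}

The Efron-Stein inequality \cite{ES} states that a function $F$ of independent variables has variance at most $\frac12\sum_\alpha\E(F-F^\alpha)^2$, where $F^\alpha$ is obtained by resampling the $\alpha$th variable. Since $|\phi(x)-\phi(x')|\le\max_r|x(r)-x'(r)|$, it gives the following. If $k$ of the $X_\alpha$ are drawn independently from distributions with uniformly bounded second moments, and everything else is held fixed, then
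\begin{equation}\label{es}
\operatorname{Var}V_n(s,t)\le Ck .
\end{equation}

\section{All-Temperature Single-State Freezing in $d>1$ and Its Symmetry Criterion}

Call a pair of distinct states \emph{separated} if, for one of its two orderings $(s,s')$, there is a function $\chi$ of the bonds of a level-0 bundle $X$, with $|\chi|\le1$, such that
\begin{align}
\E[\chi\,\psi(X(s',\cdot))]&=0\quad\text{for all bounded }\psi,\label{S1}\\
\gamma(g)\equiv\E[\chi\,\phi(X(s,\cdot)+g)]&>0\quad\text{for all }g\in\mathbb R^q.\label{S2}
\end{align}
In particular $\E\chi=0$. The bond distribution is \emph{separating} if all pairs are separated, both for $V_0$ and for its transpose. No symmetry of the distribution is assumed in the following result.

\stmt{Theorem 1}{For a separating distribution, any two positions $(s,t)\ne(s',t')$, and $0<\delta\le1$,
\begin{multline}\label{anti}
\limsup_{n\to\infty}\sup_x\Prob\big(|V_n(s,t)-V_n(s',t')-x|\\
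\le\delta L^{(d-1)/2}\big)\le C\sqrt\delta .
\end{multline}
Hence, when the transfer matrix is divided by its largest element, all other elements tend to zero in probability.}

We refer to this last property as freezing. We first identify separating distributions and then prove the theorem.

\subsection{Two parallel bonds separate the states}

\stmt{Lemma 1}{(a) For permutation bonds, a pair of states is separated if two permutations of nonzero probability agree on exactly one of the two states. (b) All pairs are separated if $q\ge3$, the distribution of $V_0$ is invariant under all permutations of the rows, and $\Prob(\Delta(V_0)>0)>0$.}

\noindent\textit{Proof.} Let $a,a'$ be nonconstant vectors whose components are ordered in the same way, ties included. With $p$ the probability vector proportional to $\exp(x+\lambda a+\lambda'a')$,
\begin{multline}\label{super}
\phi(x+a+a')-\phi(x+a)-\phi(x+a')+\phi(x)\\
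=\int_0^1\!\!\int_0^1\sum_{r<r'}p_rp_{r'}(a_r-a_{r'})(a'_r-a'_{r'})\,d\lambda\,d\lambda'>0 .
\end{multline}
In both cases we take $\chi$ to be a positive multiple of $\zeta(V_0^{(1)})\zeta(V_0^{(2)})$, which involves only two bonds of the bundle.

(a) Let $\pi_1,\pi_2$ agree on $s'$ and differ on $s$. Put $\zeta=1/\Prob(\pi_1)$ if $\pi=\pi_1$, $\zeta=-1/\Prob(\pi_2)$ if $\pi=\pi_2$, and $\zeta=0$ otherwise. The average against $\chi$ is then an alternating sum of four terms. In row $s'$ the four terms are identical, which gives Eq.~(\ref{S1}). In row $s$ they form the left side of Eq.~(\ref{super}), with $a(r)=a'(r)=J(\delta_{r,\pi_1(s)}-\delta_{r,\pi_2(s)})$, and with $g$ and the other $m-2$ bonds absorbed in $x$. This gives Eq.~(\ref{S2}).

(b) Choose a third state $s''$. The difference $V_0(s,\cdot)-V_0(s'',\cdot)$ has some nonconstant ordering $O$ with nonzero probability. Put $\zeta=1$ if this difference has the ordering $O$, $\zeta=-1$ if its negative does, and $\zeta=0$ otherwise. Exchanging rows $s$ and $s''$ of a bond preserves its distribution and its row $s'$, and reverses $\zeta$. This gives Eq.~(\ref{S1}). The same exchanges map the four sign combinations of the two bonds onto the one with both $\zeta=1$. Thus $\gamma(g)$ is the average, over that event, of Eq.~(\ref{super}) with $a,a'$ the row differences of the two bonds. $\square$

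\subsection{Spreading of the energy differences}

Let $\chi$ separate $(s,s')$, and put $Y=V_n(s,t)-V_n(s',t')$ with any $t,t'$. Let $h$ be a function of a level-0 bundle with $|h|\le\frac12$ and $\E h=0$. Under $\Prob_\epsilon$, each $X_\alpha$ is drawn independently with density $1+h+\epsilon\chi$ relative to its original distribution, and ${\cal R}$ keeps its original distribution.

\stmt{Lemma 2}{For fixed $M,\Lambda>0$, as $n\to\infty$ and uniformly in $h$ and $x$,
\begin{equation}\label{spread}
\frac{\sqrt N}{\Lambda}\int_0^{\Lambda/\sqrt N}\!\!\Prob_\epsilon\big(|Y-x|\le M\sqrt N\big)\,d\epsilon\le\frac{CM}{\Lambda}+o(1),
\end{equation}
where $C$ does not depend on $M$ or $\Lambda$.}

\noindent\textit{Proof.} Choose $\rho$ such that $p=\Prob(\osc X\le\rho)>0$. The function $\gamma(g)$ is continuous and is unchanged by adding a constant to $g$. It therefore has a minimum $\gamma_*>0$ on $\osc g\le\rho$. Put $\lambda=3M/(p\gamma_*)$ and $\eta=\lambda/\sqrt N$. Let $\chi_\pm=\max(\pm\chi,0)$ and $w=\E\chi_+=\E\chi_-$, and let $\nu_\pm$ be the distributions with densities $\chi_\pm/w$.

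For large $n$, we couple $\Prob_\epsilon$ and $\Prob_{\epsilon+\eta}$ as follows. The bonds ${\cal R}$ are common to both. Each $X_\alpha$ is independently \emph{switched} with probability $w\eta$, in which case it is drawn from $\nu_-$ for $\epsilon$ and from $\nu_+$ for $\epsilon+\eta$. Otherwise it takes a common value, drawn with density $(1+h+\epsilon\chi-\eta\chi_-)/(1-w\eta)$.

Condition on ${\cal R}$, on the set $I$ of switched bundles, and on the unswitched bundles. By Eq.~(\ref{S1}), row $s'$ has the same distribution under $\nu_+$ and $\nu_-$. The conditional mean of $V_n(s',t')$ is therefore the same for $\epsilon$ and $\epsilon+\eta$. For $V_n(s,t)$, replace $\nu_-$ by $\nu_+$ one bundle at a time. By Eq.~(\ref{cavity}), each replacement raises the mean by an average of $\gamma(g_\alpha)/w$. This is positive, and by Eq.~(\ref{cavbound}) it is at least $\gamma_*/w$ if $\osc X'_\alpha\le\rho$.

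The number of $\alpha\in I$ with $\osc X'_\alpha\le\rho$ is binomial, with mean $wp\lambda\sqrt N$. With probability tending to one, the conditional mean of $Y$ thus rises by at least $[3M-o(1)]\sqrt N$. By Eq.~(\ref{es}), the conditional variances are at most $C|I|$, and $\E|I|=w\lambda\sqrt N$. By Chebyshev's inequality, $Y$ itself rises by more than $2M\sqrt N$, with probability tending to one uniformly in $h$ and $\epsilon$.

For $0\le\epsilon<\eta$, chain these couplings along the points $\epsilon+j\eta\le\Lambda/\sqrt N$, $j=0,1,\dots$. There are at most $1+\Lambda/\lambda$ such points. With probability tending to one, at most one of the corresponding values of $Y$ lies within $M\sqrt N$ of $x$. Hence
\[
\sum_j\Prob_{\epsilon+j\eta}\big(|Y-x|\le M\sqrt N\big)\le1+o(1).
\]
Integration over $0\le\epsilon<\eta$ gives the bound $\lambda/\Lambda+o(1)$. $\square$

\medskip\noindent\textit{Proof of Theorem 1.} By reflection of the lattice we may assume $s\ne s'$, and by exchanging the two positions, that $(s,s')$ is the separated ordering. Use Lemma 2 with $h=0$, $M=\delta\sqrt m$, and $\Lambda=\sqrt\delta$. For $\epsilon\le\Lambda/\sqrt N$,
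\begin{equation}\label{chi2}
\E(d\Prob_\epsilon/d\Prob)^2\le(1+\epsilon^2)^N\le e^{\Lambda^2}.
\end{equation}
The probabilities of any event under $\Prob$ and $\Prob_\epsilon$ thus differ by at most $(e^{\Lambda^2}-1)^{1/2}\le2\sqrt\delta$. This and Eq.~(\ref{spread}) give Eq.~(\ref{anti}). Taking $x=0$ and $\delta\to0$ gives the freezing. $\square$

\subsection{Necessary and sufficient condition}

\stmt{Corollary}{Let the permutations of nonzero probability in Eq.~(\ref{perm}) form a transitive group $\Gamma$. If only the identity commutes with all of $\Gamma$, the distribution is separating, and the system freezes for all $d>1$ and all $0<T<\infty$. Otherwise it never freezes.}

\noindent\textit{Proof.} If two states $s\ne s'$ have the same stabilizer in $\Gamma$, then $\pi(s)\mapsto\pi(s')$, $\pi\in\Gamma$, defines a nontrivial permutation commuting with $\Gamma$. In the first case, the stabilizers are therefore all different. For any two states, some element of $\Gamma$ then fixes exactly one of them, and Lemma 1(a) applies to this element and the identity. The transposed bond also ranges over $\Gamma$.

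In the second case, let $\pi_*$ be a nontrivial permutation commuting with $\Gamma$. By transitivity it has no fixed point. Applying it to all spins leaves the Hamiltonian invariant, so that $V_n(\pi_*s,\pi_*t)=V_n(s,t)$. The largest element is never unique. $\square$

\medskip
Thus, the maximally random system freezes exactly when $q\ge3$. So does a Potts ferromagnet with an arbitrarily small fraction of randomly permuted bonds. By Lemma 1(a), for $q\ge3$ it is also enough to have the identity and all transpositions, which covers the purely symmetric interactions mentioned in Ref.~\cite{AB}. On the other hand, the Ising spin glass, the cyclic gauge glass \cite{NS}, and the commutative four-state glass \cite{Fernandez} never freeze in this sense.

\section{Asymptotically Gaussian Fields and Exponentially Vanishing Couplings}

Call the bond distribution \emph{gauge invariant} if it is invariant under transposition and under separate permutations of the rows and of the columns by elements of a transitive group $\Gamma$. Every $V_n$ and $W_n$ inherits this property.

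Two large classes are both gauge invariant and separating. The first consists of permutation bonds that are uniform on a group $\Gamma$ satisfying the freezing condition of the Corollary. The second, by Lemma 1(b), consists of all gauge-invariant distributions with $\Gamma=S_q$, $q\ge3$, and $\Prob(\Delta(V_0)>0)>0$. The maximally random system is in both classes. The second class also allows dilution, random bond strengths, unequal energies for the unfavored states, and matrices of independent, identically distributed energies.

\stmt{Theorem 2}{For a gauge-invariant separating distribution,
\begin{equation}\label{decay}
\|\Delta(V_n)\|_2\le Ce^{-cL},
\end{equation}
and the fields of $V_n$ obey
\begin{equation}\label{clt}
L^{-(d-1)/2}(u_n,v_n)\to(Z,Z')
\end{equation}
in distribution, with convergence of second moments. Here $Z,Z'$ are independent copies of a centered Gaussian vector whose components are almost surely distinct. The position of the dominant element is asymptotically uniform over the $q\times q$ possibilities.}

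For $\Gamma=S_q$, symmetry implies $Z(s)=\sigma(z_s-q^{-1}\sum_rz_r)$, where the $z_s$ are independent standard Gaussians and $\sigma>0$. The proof occupies the rest of this section. We first show that the coupling grows more slowly than the fields, and then that it collapses.

\subsection{Typical and rare fields}

By gauge invariance, the distribution of the row $X_\alpha(s,\cdot)$ does not depend on $s$. Hence
\begin{equation}\label{mean}
\E[V_n(s,t)\,|\,{\cal R}]\quad\text{does not depend on }s.
\end{equation}
With Eq.~(\ref{es}), this gives $\E[V_n(s,t)-V_n(s',t)]^2\le CN$. By transposition the same holds for columns, so that
\begin{equation}\label{size}
\|\osc V_n\|_2+\|\osc W_n\|_2\le Cm^{n/2}.
\end{equation}

Define the lead of state 1 at the left end by
\[
\ell(V)=\min_{s\ne1}\min_t\,[V(1,t)-V(s,t)].
\]
We claim that, for every $M>0$,
\begin{equation}\label{rare}
\liminf_{n\to\infty}\Prob\big(\ell(V_n)\ge Mm^{n/2}\big)>0 .
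\end{equation}
Draw the $X_\alpha$ with density $1+\sum\epsilon_{ss'}\chi_{ss'}$, with one term for each pair of states. Let $\mathbb Q$ be the average of the resulting distributions over independent $\epsilon_{ss'}$, uniform on $[0,\Lambda/\sqrt N]$.

By Eq.~(\ref{birk}), $\Delta(V_n)\le\Delta(W^{(2)}_{n-1})$, and the second bundle contains no $X_\alpha$. By Eq.~(\ref{size}), there is thus an $M'$, independent of $\Lambda$ and $n$, such that $\Delta(V_n)\le M'\sqrt N$ with $\mathbb Q$-probability at least $3/4$. Now apply Lemma 2 to each pair, with the terms of the other pairs as $h$. For $\Lambda$ large enough and all large $n$, with $\mathbb Q$-probability at least $3/4$, all the differences $|V_n(s,1)-V_n(s',1)|$ exceed $(M\sqrt m+M')\sqrt N$.

On the intersection of these two events, one state leads all others by $Mm^{n/2}$ in every column. As in Eq.~(\ref{chi2}), $\E(d\mathbb Q/d\Prob)^2\le e^{q^4\Lambda^2}$. By the Cauchy-Schwarz inequality, such a leader exists with $\Prob$-probability at least $\frac14e^{-q^4\Lambda^2}$. By gauge invariance, each state is equally likely to be the leader, which proves Eq.~(\ref{rare}).

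\subsection{Rare fields screen the far end}

Consider the Gibbs distribution of the spin at $i_1$, the right end of $X_1$, with the end spins of the level-$n$ block fixed. Let $\rho_n$ be the largest total-variation distance between these distributions for end spins $(s,t)$ and $(s,t')$. We show that $\rho_n\to0$ in probability.

Realize all levels together, by making each block a member of the first bundle of the next. Then $A$ is the left end of nested bundles $X_1=H_0\subset H_1\subset\cdots$, with $H_k$ of level $k$. Let $y_k$ be the right end of $H_k$, and let $H'_k$ be the bundle that follows $H_k$ in series. It is independent of $H_k$ and is contained in $H_{k+1}$. Consider the event
\[
{\cal E}_k=\big\{\ell(H'_k)\ge\osc H_k+m^{k/2}\big\}.
\]
The site $y_k$ belongs only to $H_k$ and $H'_k$. On ${\cal E}_k$, its spin therefore equals 1 with probability at least $1-q\exp(-m^{k/2})$, whatever the spins at the outer ends of these two bundles. With the spin at $A$ fixed, the spin at $B$ acts on $i_1$ only through $y_k$. Thus, on ${\cal E}_k$,
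\[
\rho_n\le q\exp(-m^{k/2})\quad\text{for all }n>k .
\]

Since $\ell(V+V')\ge\ell(V)+\ell(V')$, Eq.~(\ref{rare}) gives a constant $c_M>0$ with the following property. For all large $k$, the probability of ${\cal E}_k$, conditioned on the bonds of $H_k$, is at least $c_M$ whenever $\osc H_k\le Mm^{k/2}$. By Eq.~(\ref{size}) and Fatou's lemma, the latter inequality holds for infinitely many $k$ with probability at least $1-C/M^2$. As $M$ is arbitrary, the conditional probabilities have an almost surely divergent sum. L\'evy's conditional Borel-Cantelli lemma \cite{Williams} states that infinitely many ${\cal E}_k$ then occur, almost surely. Hence $\rho_n\to0$.

\subsection{The coupling grows more slowly than the fields}

Let $\Theta=V_n(s,t)-V_n(s,t')-V_n(s',t)+V_n(s',t')$. By Eq.~(\ref{mean}), $\E[\Theta|{\cal R}]=0$. Resample $X_1$ to $\tilde X_1$ and put $\omega=\osc(\tilde X_1-X_1)$. The change in $V_n(s,t)$ is the logarithm of the Gibbs average of $\exp[\tilde X_1(s,\cdot)-X_1(s,\cdot)]$ over the spin at $i_1$. The changes for $t$ and $t'$ therefore differ by at most
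\[
\ln[1+\rho_n(e^\omega-1)]\le\omega .
\]
All $X_\alpha$ are equivalent in the lattice, so that the Efron-Stein inequality gives
\[
\E\Theta^2\le2N\,\E\ln^2[1+\rho_n(e^\omega-1)].
\]
The distribution of $\omega$ is square integrable and independent of $n$, and $\rho_n\to0$ in probability. By dominated convergence,
\begin{equation}\label{small}
\|\Delta(V_n)\|_2=o(m^{n/2}).
\end{equation}

\subsection{Collapse of the coupling}

Consider the spin between two successive bundles $W=W_n^{(1)}$ and $W'=W_n^{(2)}$. Let $r_*$ maximize $W(1,r)+W'(r,1)$, and let $\Omega$ be the gap to the next largest value. For any $s,t$, each term $r\ne r_*$ in the decimation sum is at most $e^{\Delta(W)+\Delta(W')-\Omega}$ times the term $r_*$. The term $r_*$ alone gives $W(s,r_*)+W'(r_*,t)$, which has no coupling. Using Eq.~(\ref{birk}),
\begin{equation}
\Delta(V_{n+1})\le\Delta(W*W')\le2q\,e^{\Delta(W)+\Delta(W')-\Omega}.
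\end{equation}
Apply Theorem 1 to one block of $W'$, with all other blocks held fixed and absorbed in $x$. This gives $\limsup_n\Prob(\Omega\le\delta m^{n/2})\le C\sqrt\delta$. Together with Eq.~(\ref{small}), it follows that $\Delta(V_{n+1})\to0$ in probability. Hence
\[
\theta_n\equiv m^{b/(b-1)}\,\E\tau(V_n)\to0 .
\]
Subadditivity, independence, and Eq.~(\ref{birk}) give $\E\tau(V_{n+1})\le[m\,\E\tau(V_n)]^b$, that is,
\begin{equation}\label{contract}
\theta_{n+1}\le\theta_n^{\,b}.
\end{equation}
Once $\theta_n<1$, the decay is doubly exponential in $n$, so that $\E\tau(V_n)\le Ce^{-cL}$.

Finally, Eqs.~(\ref{birk}) and (\ref{size}) give $\E\Delta(V_{n+1})^4\le[\E\Delta(W_n)^2]^2\le Cm^{2n}$. Treating $\Delta\le1$ and $\Delta>1$ separately,
\[
\E\Delta(V_n)^2\le C\,\E\tau(V_n)+Cm^n[\E\tau(V_n)]^{1/2},
\]
which proves Eq.~(\ref{decay}).

\subsection{Gaussian limit}

By Eq.~(\ref{field}), $u_{n+1}=\sum_au_n^{(a)}+e_n$, where the sum is over the blocks of the first bundle and $|e_n(s)|\le\Delta(W_n^{(1)})$. Gauge invariance gives $\E u_n=0$, and hence $\E e_n=0$. Iterating from any level $k<n$,
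\begin{equation}\label{iter}
u_n=\sum_{\alpha=1}^{m^{n-k}}u_k^{(\alpha)}+\sum_{j=k}^{n-1}\ \sum_{\alpha=1}^{m^{n-1-j}}e_j^{(\alpha)} .
\end{equation}
For each $j$, the $e_j^{(\alpha)}$ belong to disjoint blocks and are independent. The $\|\cdot\|_2$ norm of the double sum is thus at most
\begin{equation}\label{tail}
Cm^{n/2}\sum_{j\ge k}m^{-j/2}\|\Delta(V_j)\|_2 .
\end{equation}
By Eq.~(\ref{decay}), the sum in Eq.~(\ref{tail}) vanishes as $k\to\infty$. The covariance matrices of $m^{-n/2}u_n$ therefore form a Cauchy sequence.

The same expansion holds for $v_n$, using the level-$k$ blocks attached to $B$. These are disjoint from those attached to $A$. The central limit theorem for $n\to\infty$ at fixed $k$, followed by $k\to\infty$, gives Eq.~(\ref{clt}). Theorem 1 and Eq.~(\ref{decay}) show that $Z(s)\ne Z(s')$ almost surely. The limiting dominant position is given by the maximizers of $Z$ and $Z'$, which are independent and, by transitivity, uniform. This completes the proof of Theorem 2. $\square$

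\section{Absence of Long-Range Order}

Theorem 2 shows that the two ends of a large block are each frozen by their own field. The two ends have become independent. The same is true of any distant parts of the system.

\stmt{Theorem 3}{Under the conditions of Theorem 2, let $S_1,S_2$ be sets of sites, a distance $r>2$ apart, in a block of any level with free ends. Let $D$ be the largest total-variation distance between the Gibbs distributions of the spins in $S_1$, conditioned on two configurations of $S_2$. Then
\begin{equation}\label{cluster}
\E D\le C(|S_1|+|S_2|)\,e^{-cr}.
\end{equation}}

\noindent\textit{Proof.} Mark each block that has a site of $S_1\cup S_2$ in its interior. At most $|S_1|+|S_2|$ blocks of each level are marked. The maximal unmarked blocks partition the bonds, and there are at most $bm(|S_1|+|S_2|)$ of them at each level. Sum over their interior spins, so that each becomes a single renormalized bond.

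Let $k\ge0$ be the largest integer with $2b^k<r$. Every site of a level-$j$ block lies on a shortest path between its ends, so that its diameter is $b^j$. A maximal unmarked block of level $j<k$ is contained in a marked block of level $j+1$. It therefore lies entirely within distance $b^k$ of $S_1$, or entirely within distance $b^k$ of $S_2$. These two neighborhoods are disjoint.

Consequently, deleting the couplings $K$ of the maximal unmarked blocks of level $j\ge k$ makes $S_1$ and $S_2$ independent. The deletion changes each Boltzmann weight by a factor between $e^{-\Sigma}$ and $e^{\Sigma}$, where $\Sigma$ is the sum of $\Delta$ over these blocks. It changes conditional probabilities by at most a factor $e^{\pm2\Sigma}$, so that $D\le1-e^{-4\Sigma}\le4\Sigma$. By Eq.~(\ref{decay}), $\E\Sigma\le C(|S_1|+|S_2|)e^{-cb^k}$, and $b^k\ge r/2b$. $\square$

\medskip
Taking single sites for $S_1$ and $S_2$ shows that all connected two-spin correlations, including the spin-glass correlation, decay exponentially. Taking $S_2=\{A,B\}$ shows that boundary conditions are forgotten exponentially, so that they cannot select different bulk states. The $q\times q$ dominant positions occur in different samples. They are not degenerate ordered states of one sample, and in this respect the conclusion of Ref.~\cite{AB} has to be revised.

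The growth of the fields reflects the unbounded coordination numbers of the hierarchical lattice, as explained in Ref.~\cite{Drossel}. With the bonds of Eq.~(\ref{perm}) on a hypercubic lattice, each state of each spin has probability at least $e^{-2d|J|}/q$, and no spin can freeze.

In Ref.~\cite{AB}, the dominant position was found to be common to the whole pool. In the exact flow it is independent from block to block. A likely reason for the difference is that, once the couplings are negligible, the sampling error in the pool average of $u$ grows by a factor $m$ per step, whereas the spread grows only by $\sqrt m$. This remark is heuristic and is not used in any proof.

\section{High-Temperature Crossover Length}

High-temperature trajectories were seen in Ref.~\cite{AB} to remain for many steps near the infinite-temperature fixed point. This crossover can be calculated exactly.

\stmt{Theorem 4}{For the maximally random system with $q\ge3$, as $J\to0$,
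\begin{equation}\label{kappa}
\sigma=\kappa J^2+O(|J|^3),\qquad\kappa^2=\frac{(m-1)(q-2)}{2q^3(q-1)} .
\end{equation}
If $J\to0$ and $n\to\infty$ with $\kappa J^2L^{(d-1)/2}\to x<\infty$, then $V_n(s,t)$ converges in distribution, up to an additive constant, to $x(z_s+z'_t)$, where the $z_s,z'_t$ are independent standard Gaussians.}

\noindent\textit{Proof.} A level-0 bundle has no fields, and its coupling is $K(s,r)=J\sum_a(\delta_{r,\pi_a(s)}-1/q)$. Expand $V_1$ in cumulants, with the interior spins uniformly distributed. Since the rows and columns of $K$ sum to zero, the first order vanishes. At second order, the cross terms between different bundles vanish for $b>2$ and contribute only to the coupling for $b=2$. Up to a constant and $O(|J|^3)$, therefore,
\[
u_1(s)=\frac1{2q}\sum_rK(s,r)^2=\frac{J^2}{q}\sum_{a<a'}\delta_{\pi_a(s),\pi_{a'}(s)},
\]
where $K$ and the $\pi_a$ belong to the first bundle. In $u_1(1)-u_1(2)$, the $m(m-1)/2$ differences of Kronecker deltas are centered and pairwise independent. Each has variance
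\[
\frac2q-\frac2{q(q-1)}=\frac{2(q-2)}{q(q-1)} .
\]
Hence $\E[u_1(1)-u_1(2)]^2=2m\kappa^2J^4+O(|J|^5)$.

Since $\osc V_1=O(J^2)$, the same expansion at the next level gives $e_1=O(J^4)$ and $\Delta(V_2)=O(J^4)$. Equation (\ref{contract}) also holds with the maximum over the disorder in place of $\E$. For small $J$, it then shows that $\Delta(V_n)\to0$ and that the sum in Eq.~(\ref{tail}) with $k=2$ is $O(J^4)$. In Eq.~(\ref{iter}) with $k=1$, the double sum thus has norm $O(J^4m^{n/2})$, uniformly in $n$. Equation (\ref{kappa}) follows, and the central limit theorem gives the scaling limit. $\square$

\medskip
Setting $x=1$ gives the crossover length
\begin{equation}
L_\times=(T^2/\kappa)^{2/(d-1)}.
\end{equation}
Its exponent $4/(d-1)$ diverges as $d\to1$, in agreement with the lengthening crossover reported in Ref.~\cite{AB}. For $q=3$, $d=3$, and $b=2$, we have $\kappa=1/6$ and $L_\times=6T^2$.

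\section{Free Energy, Entropy, and Specific Heat}

The dimensionless free energy per bond is
\begin{equation}\label{free}
f=\lim_{n\to\infty}\frac{\E\bar V_n}{(bm)^n}=\E\bar V_0+\sum_{n\ge1}\frac{\E G^{(n)}}{(bm)^n}.
\end{equation}
Here $G^{(n)}$ is the mean element of the matrix obtained from Eq.~(\ref{rg}) when the means of the $bm$ incoming matrices have been subtracted. By Eq.~(\ref{size}), $f$ does not depend on the end spins. The entropy per bond is $f-Jf'$ and the specific heat per bond is $J^2f''$, in units of Boltzmann's constant.

\stmt{Theorem 5}{Let the permutations be uniform on a transitive group that commutes with no nontrivial permutation, as in the maximally random system with $q\ge3$. Then $f(J)$ has $k$ continuous derivatives on the whole real line, for every integer $k<2d/(d-1)$. In particular, the entropy and the specific heat are continuous at all temperatures, for all $d>1$.}

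\noindent\textit{Proof.} Fix $J_0$. For some $n$ we have $\theta_n(J_0)<\frac12$, trivially so if $J_0=0$. By continuity, this inequality also holds near $J_0$. By Eq.~(\ref{contract}), $\E\tau(V_n)\le Ce^{-cL}$ uniformly in that neighborhood.

The $k$th $J$-derivative of $V_n(s,t)$ is the $k$th cumulant of the number of bonds with $s_j=\pi(s_i)$. Thus $V_n$ and each of its derivatives are bounded by powers of $L$. It follows that, for each $p$, the elements of the coupling $K_n$ and of $e_n$ have $\|\cdot\|_p$ norms at most $Ce^{-cL}$. The finite-difference estimate
\[
\|F^{(k)}\|_p\le(2/\eta)^k\sup\|F\|_p+k\eta\sup\|F^{(k+1)}\|_p ,
\]
with $\eta=e^{-cL/2k}$, shows that each of their derivatives is also exponentially small in $L$, in a smaller neighborhood of $J_0$.

Now differentiate Eq.~(\ref{iter}), started from level 0, where $u_0=0$. The derivatives of the $e_j$ are centered. By the Marcinkiewicz-Zygmund inequality \cite{Chow}, for $p\ge2$, a sum of $N$ independent copies of a centered variable has $\|\cdot\|_p$ norm at most $C_p\sqrt N$ times that of one copy. Hence $\|\partial_J^ku_n\|_p\le Cm^{n/2}$ for every $k\ge0$, and likewise for $v_n$.

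The quantity $G^{(n)}$ is a smooth function of the incoming fields and couplings, and this function is the same at every level. Its derivatives of each order $k\ge1$ are bounded, as are those of $\phi$. The chain rule and H\"older's inequality give $|\E G^{(n)}|\le Cm^{n/2}$ and
\[
|\partial_J^k\,\E G^{(n)}|\le Cm^{kn/2},\qquad k\ge1 .
\]
The series in Eq.~(\ref{free}) can therefore be differentiated $k$ times, with locally uniform convergence, if $m^{k/2}<bm$. This is the condition $k<2d/(d-1)$, which always admits $k=2$. $\square$

\section{Conclusion}

For random discrete-spin systems on hierarchical lattices with $d>1$, we have proved (1) single-state freezing at all $0<T<\infty$, for arbitrarily weak permutation randomness, under a condition that is necessary and sufficient when the permutations range over a transitive group; (2) for gauge-invariant separating randomness, Gaussian fields of size $L^{(d-1)/2}$, exponentially small couplings, and no long-range order; and (3) for maximal randomness with any $q\ge3$, the exact high-temperature crossover and a continuous specific heat. Not determined here are the behavior of the correlation length as $T\to0$, the phase diagram without gauge invariance, and the low-temperature behavior on hypercubic lattices.

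\end{document}
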